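# A logarithm law for conical densities of self-similar measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how small the relative mass of a narrow one-sided cone can be at typical points of a self-similar measure. Without any separation condition, either the support lies on a Lipschitz graph or this mass is at least a power of $1/|\log r|$. We identify the optimal power under the open set condition, answering a question of Feng, Käenmäki, and Suomala. For the four corner Cantor set, it is comparable to the reciprocal of the aperture.

## 1. Introduction and notation

Let $1\le m<n$ and $0<\alpha\le1$. For $x\in\mathbb R^n$ and $\omega=(V,\theta)\in\Omega=G(n,n-m)\times S^{n-1}$, consider the one-sided cone
$$C(x,\omega,\alpha)=\{y:\operatorname{dist}(y-x,V)<\alpha|y-x|\ \text{ and }\ (y-x)\cdot\theta\le\alpha|y-x|\}.$$
Given a measure $\mu$, put
$$\psi_\alpha(x,r)=\inf_{\omega\in\Omega}\frac{\mu(B(x,r)\cap C(x,\omega,\alpha))}{\mu(B(x,r))},\qquad S_\alpha(x)=\limsup_{r\downarrow0}\frac{-\log\psi_\alpha(x,r)}{\log|\log r|}.$$
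When is $S_\alpha$ finite, and what is its value?

Feng, Käenmäki, and Suomala [6, Theorem 4.1] proved that $S_\alpha$ is essentially bounded for purely $m$-unrectifiable self-similar measures satisfying the open set condition. They asked how the best exponent $s(\mu)=\max\{1,\operatorname{ess\,sup}S_\alpha\}$ depends on the similitudes and the weights, and singled out the four corner Cantor set.

We show that $S_\alpha$ is almost everywhere constant for every self-similar measure, overlaps allowed, and we characterise when the constant is finite. Under the open set condition, it is the reciprocal of an integrability threshold. Under strong separation, it equals $1/(1-q)$, where $q$ is the dimension, in the metric given by the weights, of the set of points having an empty cone. In the critical dimension $m$, the exponent of a strongly separated natural measure is $O(1/\alpha)$. This order is possible only if the set has a projection of positive measure, and the four corner Cantor set attains it. We do not determine the value of the constant in the presence of overlaps.

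Upper conical density theorems, such as those in [12, §11 and §15], provide some scales at which all cones are heavy. Scenery flow methods [10, 1] describe the frequency of such scales. The quantity $S_\alpha$ is instead governed by the worst scales, as in the Erdős–Rényi law [4] and Sullivan's logarithm law [14].

We now set up the notation. Let $f_1,\dots,f_\kappa$ be contracting similitudes of $\mathbb R^n$ with ratios $r_i$. Their attractor $E$ is assumed not to be a point and is scaled to have diameter one. Let $\nu$ be the Bernoulli measure on $\Sigma=\{1,\dots,\kappa\}^{\mathbb N}$ with positive weights $p_i$, let $\sigma$ be the shift, and let $\pi\colon\Sigma\to E$ be the coding map. Throughout, $\mu=\pi\nu$. We write $p=\min p_i$, $r_-=\min r_i$, and $r_+=\max r_i$.

For a finite word $u$, the symbols $f_u$, $r_u$, $p_u$, $E_u=f_u(E)$, and $[u]$ have their usual meanings, and $u^-$ is $u$ without its last letter. If the cylinders of a finite family $\Gamma$ partition $\Sigma$, then
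$$\mu=\sum_{u\in\Gamma}p_uf_u\mu.\tag{1.1}$$
This applies to $\Gamma(r)=\{u:r_u\le r<r_{u^-}\}$ for $0<r<1$.

The *open set condition* asks for a nonempty open set $U$ whose images $f_i(U)$ are disjoint subsets of $U$. We may then assume that $U$ meets $E$ [13]. Moreover, a ball of radius $3r$ meets a bounded number of the sets $E_u$, $u\in\Gamma(r)$ [8]. *Strong separation* means that the sets $E_i$ are disjoint. The *natural measure* has $p_i=r_i^t$, where $\sum_ir_i^t=1$.

The function $g_\omega(v)=\max\{\operatorname{dist}(v,V),v\cdot\theta\}$ is $1$-Lipschitz, and
$$C^\circ(x,\omega,\alpha)=\{y:g_\omega(y-x)<\alpha|y-x|\}$$
is an open subset of $C(x,\omega,\alpha)$. For fixed $\alpha$, both families of cones are invariant under similitudes.

A set $A$ is an *$\alpha$-graph* if there is $V\in G(n,n-m)$ such that $\operatorname{dist}(y-x,V)\ge\alpha|y-x|$ for all $x,y\in A$. Equivalently, $A$ lies on an $m$-dimensional Lipschitz graph with constant $\sqrt{\alpha^{-2}-1}$. The *exposed set* is
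$$\mathcal E_\alpha=\{x\in E:E\cap C^\circ(x,\omega,\alpha)=\emptyset\text{ for some }\omega\in\Omega\}.$$
Finally, $A(\rho)$ is the open $\rho$-neighbourhood of $A$. Sets defined by quantifying over $\omega$ and $r$ below are analytic, and hence measurable.

## 2. Self-similar measures with overlaps

No separation condition is assumed in this section.

**Theorem 2.1.** *There is $s(\mu,\alpha)\in[0,\infty]$ such that $S_\alpha(x)=s(\mu,\alpha)$ for $\mu$-almost all $x$. This number is finite if and only if $E$ is not an $\alpha$-graph.*

Self-similar measures are exact dimensional [5, Theorem 2.8], so we obtain the following.

**Corollary 2.2.** *If $E$ is not an $\alpha$-graph, then for $\mu$-almost all $x$,*
$$\lim_{r\downarrow0}\sup_{\omega\in\Omega}\frac{\log\mu(B(x,r)\cap C(x,\omega,\alpha))}{\log r}=\dim\mu.$$

**Remark 2.3.** The support of a purely $m$-unrectifiable measure is never an $\alpha$-graph. Thus the open set condition can be removed from [6, Theorem 4.1 and Corollary 4.2]. As in [6], we wait for a suitable word to appear in the coding. With overlaps, a single cylinder can be far lighter than the ball around it, so we have to add the contributions of all nearby cylinders.

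Define $\varphi(x)=\inf_\omega\mu(C^\circ(x,\omega,\alpha))$ for $x\in\mathbb R^n$. By (1.1),
$$\varphi(f_u(x))\ge p_u\varphi(x).\tag{2.1}$$

**Lemma 2.4.**

1. *The function $\varphi$ is lower semicontinuous, and $\mathcal E_\alpha=\{x\in E:\varphi(x)=0\}$.*
2. *If $0<\beta<\alpha$, then $\mathcal E_\alpha$ is covered by finitely many closed $\beta$-graphs contained in $E$.*
3. *If $\mathcal E_\alpha=E$, then $E$ is an $\alpha$-graph.*

*Proof.* (1) By Fatou's lemma, $(x,\omega)\mapsto\mu(C^\circ(x,\omega,\alpha))$ is lower semicontinuous. Since $\Omega$ is compact, the infimum is attained and is lower semicontinuous. An open set has measure zero exactly when it misses $E$.

(2) Choose finitely many $\omega_k=(V_k,\theta_k)$ so that each $\omega$ satisfies $g_\omega(v)\le g_{\omega_k}(v)+(\alpha-\beta)|v|$ for some $k$ and all $v$. The closed sets
$$A_k=\{x\in E:E\cap C^\circ(x,\omega_k,\beta)=\emptyset\}$$
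cover $\mathcal E_\alpha$. Any two points of $A_k$ can be labelled so that $(y-x)\cdot\theta_k\le0$. Then $\operatorname{dist}(y-x,V_k)=g_{\omega_k}(y-x)\ge\beta|y-x|$.

(3) One of the sets $A_k$ has interior relative to $E$, and so contains some $E_u$. Hence $E$ is a $\beta$-graph. Let $\beta\uparrow\alpha$ and use the compactness of $G(n,n-m)$. ∎

*Proof of Theorem 2.1.* We have $\mu\ge p_if_i\mu$. Also, $\mu(B(y,r))/f_i\mu(B(y,r))$ has a finite limit for $f_i\mu$-almost all $y$ by [12, Theorem 2.12]. Thus, for $\mu$-almost all $x$, there is $c(x)>0$ such that $\psi_\alpha(f_i(x),r_ir)\ge c(x)\psi_\alpha(x,r)$ for small $r$. It follows that $S_\alpha\circ\pi\le S_\alpha\circ\pi\circ\sigma$ almost everywhere. The two sides have the same distribution, so they agree almost everywhere, and ergodicity gives the first claim.

If $E$ is an $\alpha$-graph, then $\psi_\alpha$ vanishes on $E$. Suppose it is not. Lemma 2.4 gives $x_0\in E$ and $0<c<1$ such that $\varphi\ge c$ on $B(x_0,2c)$. Choose a word $h$, of length $l$ say, with $x_0\in E_h$ and $r_h\le c$.

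Let $r=2^{-N}$ with $N$ large, and let $k$ be the least integer with $(1-p_h)^k\le N^{-2}$. Then $k=O(\log N)$. For $0\le j<k$, let $\Gamma_j$ consist of the words of $\Gamma(r/2)$ followed by $jl$ arbitrary letters. Put
$$G=\bigcup_{j<k}\ \bigcup_{u\in\Gamma_j}[uh].$$
By independence, $\nu(\Sigma\setminus G)\le N^{-2}$. Partition $\mathbb R^n$ into congruent cubes $Q$ of diameter $\rho=c\,r_-^{kl+1}r/2$, with centres $z_Q$. Every $u\in\Gamma_j$ satisfies $\rho/c\le r_u\le r/2$.

Suppose $x\in Q$, $u\in\Gamma_j$, and $E_{uh}\cap Q\ne\emptyset$. Then $E_u\subset B(x,r)$ and $f_u^{-1}(x)\in B(x_0,2c)$. Hence $f_u\mu(B(x,r)\cap C(x,\omega,\alpha))\ge c$ for all $\omega$. Applying (1.1) to each $\Gamma_j$ and summing over $j$, we get
$$k\,\mu(B(x,r)\cap C(x,\omega,\alpha))\ge c\sum_{j<k}\ \sum_{\substack{u\in\Gamma_j\\E_{uh}\cap Q\ne\emptyset}}p_u\ge c\,\nu(G\cap\pi^{-1}Q).\tag{2.2}$$

Call $Q$ bad if
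$$\nu(G\cap\pi^{-1}Q)<\tfrac12\mu(Q)\quad\text{or}\quad\mu(Q)<N^{-2}(\rho/r)^n\mu(B(z_Q,3r)).$$
Cubes of the first kind have total measure at most $2N^{-2}$. The balls $B(z_Q,3r)$ have overlap $O((r/\rho)^n)$, so cubes of the second kind have total measure $O(N^{-2})$. By the Borel–Cantelli lemma, almost every $x$ avoids the bad cubes for all large $N$. For such $x$ and $r\le r'\le2r$, (2.2) yields
$$\psi_\alpha(x,r')\ge\frac{c}{2k}N^{-2}(\rho/r)^n.$$
Since $k=O(\log N)$, the right-hand side exceeds a fixed negative power of $N$. ∎

## 3. The value of the exponent

Assume first the open set condition. Fix a nonempty word $h$ and $0<\delta<1$ such that $B(x,\delta)\subset U$ for all $x\in E_h$. For $\mathtt i\in[h]$, let $\tau=\tau(\mathtt i)\ge1$ be the first return time to $[h]$ under $\sigma$, and put
$$\Phi(\mathtt i)=\inf\{\psi_\alpha(\pi\mathtt i,r):\delta r_{\mathtt i|_\tau}\le r\le\delta\}.$$

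**Theorem 3.1.** *Suppose that the open set condition holds, $E$ is not contained in a hyperplane, and $0<\alpha<1$. Then*
$$\frac1{s(\mu,\alpha)}=\sup\Big\{a\ge0:\int_{[h]}\Phi^{-a}\,d\nu<\infty\Big\}.$$

To describe the exponent geometrically, give $\Sigma$ the metric in which the distance between two sequences is $p_u$, where $u$ is their longest common prefix. Let $q(\alpha)\in[0,1]$ be the Hausdorff dimension of $\pi^{-1}\mathcal E_\alpha$ in this metric, with $q(\alpha)=0$ if the set is empty.

**Theorem 3.2.**

1. *Under the open set condition, $s(\mu,\alpha)\le1/(1-q(\alpha))$.*
2. *Under strong separation, $s(\mu,\alpha)\ge1/(1-q(\beta))$ whenever $\alpha<\beta\le1$ and $\mathcal E_\beta\ne\emptyset$. If $\mathcal E_\alpha=\emptyset$, then $s(\mu,\alpha)=0$.*

The sets $\mathcal E_\alpha$ decrease as $\alpha$ increases, so $q$ has at most countably many discontinuities. This gives the logarithm law.

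**Corollary 3.3.** *Assume strong separation. For all but countably many $\alpha$ with $\mathcal E_\alpha\ne\emptyset$,*
$$\limsup_{r\downarrow0}\frac{-\log\psi_\alpha(x,r)}{\log|\log r|}=\frac1{1-q(\alpha)}$$
*for $\mu$-almost all $x$. For the natural measure, the right-hand side is*
$$\frac{\dim_HE}{\dim_HE-\dim_H\mathcal E_\alpha}.$$

**Remark 3.4.** The open set condition is not enough for Corollary 3.3. Lebesgue measure on a square has $s(\mu,\alpha)=0$, although the sides are exposed for small $\alpha$. Here neighbouring cylinders fill the cones, an effect which $\Phi$ takes into account.

We need three lemmas. The first supplies both lower bounds.

**Lemma 3.5.** *Let $b>0$ and $K\ge1$. Suppose that for arbitrarily small $\varepsilon$ there is a family $\Lambda$ of words of length at most $K|\log\varepsilon|$ with the following properties:*

- *$\nu(\bigcup_{w\in\Lambda}[w])\ge\varepsilon^b$;*
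- *for every word $u$, every $w\in\Lambda$, and every $x\in E_{uw}$, we have $\psi_\alpha(x,r)\le K\varepsilon$ for some $r\in[\varepsilon^Kr_u,r_u]$.*

*Then $s(\mu,\alpha)\ge1/b$.*

*Proof.* Fix $b'>b$, and let $J=\lceil\varepsilon^{-b'}\rceil$ and $L=\lceil K|\log\varepsilon|\rceil$. The events that $\sigma^{jL}\mathtt i$ begins with a word of $\Lambda$, for $J\le j<2J$, are independent. The probability that none occurs is at most $\exp(-\varepsilon^{b-b'})$, which tends to zero. If one occurs, then $\psi_\alpha(\pi\mathtt i,r)\le K\varepsilon$ for some $r$ with $|\log r|$ comparable to $JL$. Almost surely this happens along a sequence $\varepsilon\downarrow0$, and so $s(\mu,\alpha)\ge1/b'$. ∎

**Lemma 3.6.** *Suppose that $E$ is not contained in a hyperplane and $\alpha<1$. For each $K\ge1$ there is $K'$ such that, for small $\varepsilon$,*
$$|\psi_\alpha(x,r)-\psi_\alpha(x',r)|\le\varepsilon$$
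*whenever $x,x'\in E$, $|x-x'|\le\varepsilon^{K'}$, and $\varepsilon^K\le r\le1$.*

*Proof.* There are $c>0$ and $l\in\mathbb N$ such that, for every hyperplane $H$, some $E_u$ with $|u|=l$ misses $H(c)$. By (1.1), the function $F(\rho)=\sup_H\mu(H(\rho))$ satisfies $F(\rho)\le(1-p^l)F(\rho/r_-^l)$ for $\rho\le c$. Hence $F(\rho)=O(\rho^\gamma)$ for some $\gamma>0$.

Let $\rho$ be small, $|x-x'|\le\rho^4$, and $r\ge2\rho^2$. The boundary of $B(x,r)\cap C(x,\omega,\alpha)$ lies in the union of a sphere and the two conical surfaces
$$\{y:\operatorname{dist}(y-x,V)=\alpha|y-x|\},\qquad\{y:(y-x)\cdot\theta=\alpha|y-x|\}.$$
These surfaces are smooth away from $x$. By scaling, within a ball of radius $\rho^3$ that misses $B(x,\rho^2)$, the $2\rho^4$-neighbourhood of each of the three surfaces lies within $O(\rho^4)$ of a hyperplane.

Apply (1.1) with $\Gamma(\rho^3)$, and use $\mu(B(x,2\rho^2))=O(\rho^{2\gamma})$ for the cylinders near $x$. It follows that the $2\rho^4$-neighbourhood of the three surfaces has measure $O(\rho^\gamma)$, uniformly in $\omega$. Thus replacing $x$ by $x'$ changes the numerator and the denominator of $\psi_\alpha$ by $O(\rho^\gamma)$.

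The ball $B(x,r)$ contains a cylinder set of diameter comparable to $r$, so the denominator exceeds a fixed power of $\varepsilon$. It remains to take $\rho$ to be a sufficiently high power of $\varepsilon$. ∎

The next lemma uses the covering argument by which Furstenberg [7] showed that the Hausdorff and box dimensions of a subshift agree.

**Lemma 3.7.** *If $q(\alpha)<q<1$, then $\int\varphi^{q-1}\,d\mu<\infty$.*

*Proof.* The compact set $\pi^{-1}\mathcal E_\alpha$ is covered by finitely many disjoint cylinders $[w]$, $w\in\mathcal W$, with $\sum_{\mathcal W}p_w^q<1$. Let $O$ be their union. By Lemma 2.4(1), $\varphi\circ\pi\ge c>0$ on the compact set $\Sigma\setminus O$.

Since $\nu(O)<1$, almost every sequence has the form $u\mathtt j$, where $u$ is a possibly empty concatenation of words of $\mathcal W$ and $\mathtt j\notin O$. By (2.1), $\varphi(\pi(u\mathtt j))\ge cp_u$. Therefore
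$$\int\varphi^{q-1}\,d\mu\le c^{q-1}\sum_{k=0}^\infty\Big(\sum_{w\in\mathcal W}p_w^q\Big)^k<\infty.\qquad∎$$

*Proof of Theorem 3.1.* Since $E\subset\overline U$, the open set $f_u(U)$ misses $E_{u'}$ for every other word $u'$ of the same length. Thus $\mu=p_uf_u\mu$ on $f_u(U)$, and
$$\psi_\alpha(f_u(x),r_ur)=\psi_\alpha(x,r)\qquad\text{for }x\in E_h,\ 0<r\le\delta.\tag{3.1}$$

Let $a>0$, and suppose first that the integral is finite. If $s>1/a$, then Markov's inequality and the Borel–Cantelli lemma show that, almost surely, $\Phi(\sigma^j\mathtt i)\ge j^{-s}$ for all large $j$ with $\sigma^j\mathtt i\in[h]$. Every small $r$ lies between $\delta r_{\mathtt i|_{j'}}$ and $\delta r_{\mathtt i|_j}$ for two consecutive such times $j<j'$. Then $|\log r|\ge j|\log r_+|$, and (3.1) gives $\psi_\alpha(\pi\mathtt i,r)\ge j^{-s}$. Hence $s(\mu,\alpha)\le1/a$.

Suppose now that the integral is infinite, and let $b>a$. Then $\nu\{\mathtt i\in[h]:\Phi(\mathtt i)<\varepsilon\}\ge2\varepsilon^b$ for arbitrarily small $\varepsilon$. The return time has an exponential tail. So, for a fixed $K$, there is $Y\subset[h]$ with $\nu(Y)\ge\varepsilon^b$ such that each $\mathtt i\in Y$ satisfies $\psi_\alpha(\pi\mathtt i,r)<\varepsilon$ for some $r\in[\varepsilon^K,\delta]$.

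Take $K'$ from Lemma 3.6, and let $\Lambda$ consist of the prefixes of length $\lceil K'\log\varepsilon/\log r_+\rceil$ of the sequences in $Y$. By Lemma 3.6 and (3.1), the hypotheses of Lemma 3.5 hold with a larger constant in place of $K$. Hence $s(\mu,\alpha)\ge1/b$. ∎

*Proof of Theorem 3.2.* (1) We may assume that $q(\alpha)<1$. Let $q(\alpha)<q<1$ and $r=2^{-N}$. For $u\in\Gamma(r)$, pick $x_u\in E_u$ and set $b_u=\mu(B(x_u,3r))/p_u\ge1$. These balls have bounded overlap, so $\sum_up_ub_u\le M$ with $M$ independent of $N$. If $y\in E$ and $r\le r'\le2r$, then
$$\psi_\alpha(f_u(y),r')\ge\varphi(y)/b_u.$$
By Markov's inequality, the sequences $u\mathtt j$ with $u\in\Gamma(r)$ and $\varphi(\pi\mathtt j)/b_u<N^{-s}$ have measure at most
$$N^{-s(1-q)}\sum_up_ub_u^{1-q}\int\varphi^{q-1}\,d\mu\le MN^{-s(1-q)}\int\varphi^{q-1}\,d\mu.$$
By Lemma 3.7, this is summable when $s(1-q)>1$. The claim follows from the Borel–Cantelli lemma.

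(2) Let $\delta_0=\min_{i\ne j}\operatorname{dist}(E_i,E_j)$. For $x\in E_u$, we have $E\cap B(x,\delta_0r_u)\subset E_u$. Consequently, for each fixed $K>0$,
$$\mu(B(x,Kr_u))\asymp p_u\qquad\text{for }x\in E_u.\tag{3.2}$$
If $\mathcal E_\alpha=\emptyset$, then $\varphi$ is bounded below on $E$. The numbers $b_u$ above are bounded by (3.2), so $s(\mu,\alpha)=0$.

Now suppose that $E_w$ contains a point $x_0\in\mathcal E_\beta$, and choose $\omega$ with $E\cap C^\circ(x_0,\omega,\beta)=\emptyset$. If $x\in E_w$ and $y\in E\cap C(x,\omega,\alpha)$, then
$$\beta|y-x|-r_w\le\beta|y-x_0|\le g_\omega(y-x_0)\le\alpha|y-x|+r_w.$$
Thus $|y-x|\le2r_w/(\beta-\alpha)$, and (3.2) gives $\mu(C(x,\omega,\alpha))=O(p_w)$. Applying $f_u$ and using (3.2) again, we obtain
$$\psi_\alpha(x,\delta_0r_u)=O(p_w)\qquad\text{for all }u\text{ and }x\in E_{uw}.\tag{3.3}$$

Let $q=0$ or $0<q<q(\beta)$. Let $\Lambda$ consist of the words $w$ with $p_w\le\varepsilon<p_{w^-}$ and $E_w\cap\mathcal E_\beta\ne\emptyset$. They have length $O(|\log\varepsilon|)$, and their cylinders are disjoint and cover $\pi^{-1}\mathcal E_\beta$. For small $\varepsilon$ we therefore have $\sum_\Lambda p_w^q\ge1$, and so $\sum_\Lambda p_w\ge(p\varepsilon)^{1-q}$. By (3.3), Lemma 3.5 applies with any $b>1-q$. ∎

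## 4. Narrow cones and the critical dimension

We now let the aperture tend to zero. In this section, $\mu$ is the natural measure and $t=\dim_HE$.

**Theorem 4.1.**

1. *If $t>m$ and the open set condition holds, then $s(\mu,\alpha)\le t/(t-m)$ for all $\alpha$.*
2. *If $t=m$ and strong separation holds, then there is $K$ such that $s(\mu,\alpha)\le K/\alpha$ for all $\alpha$. Moreover, $\dim_H(E\cap A)\le m-\alpha/K$ for every $\alpha$-graph $A$.*
3. *If, in the situation of (2), every orthogonal projection of $E$ onto an $m$-plane has measure zero, then $\alpha\,s(\mu,\alpha)\to0$ as $\alpha\downarrow0$.*

The main step is a Brunn–Minkowski argument. Normalise Lebesgue measure $|\cdot|$ on $m$-planes so that the unit ball has measure one, and put
$$P_k=\sup_{W\in G(n,m)}|\operatorname{proj}_W(E(r_+^k))|^{1/m}.$$

**Lemma 4.2.** *Suppose that $t=m$ and strong separation holds. There is $c>0$ such that every $\alpha$-graph $A\subset E$ satisfies*
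$$c\alpha\sum_{\substack{|u|>k\\E_u\cap A\ne\emptyset}}p_u\le P_k\qquad\text{for all }k\ge0.$$

For $m=1$ and $k=0$, this is a familiar length estimate of travelling salesman type; compare [9].

*Proof.* By Kirszbraun's theorem, there are an $m$-plane $W$ and a $1/\alpha$-Lipschitz map $F\colon W\to\mathbb R^n$ with $\operatorname{proj}_W\circ F=\mathrm{id}$ and $A\subset F(W)$. Let $\lambda=\frac12\min_{i\ne j}\operatorname{dist}(E_i,E_j)$, $\eta=\lambda r_+$, and $c=\lambda-\eta$. Define
$$D_u=F^{-1}(E_u(\eta r_u)),\qquad D'_u=F^{-1}(E_u(\lambda r_u)).$$
The sets $D'_{u1},\dots,D'_{u\kappa}$ are disjoint subsets of $D_u$. Also, $D'_u$ contains the $c\alpha r_u$-neighbourhood of $D_u$ in $W$.

Let $\chi_u=1$ if $E_u$ meets $A$, and $\chi_u=0$ otherwise. If $\chi_u=1$, then $D_u\ne\emptyset$. The Brunn–Minkowski inequality therefore gives
$$|D'_u|^{1/m}\ge|D_u|^{1/m}+c\alpha r_u\chi_u.$$
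Write $v_u=|D_u|^{1/m}/r_u$. Since $p_j=r_j^m$, Jensen's inequality yields
$$v_u\ge\Big(\sum_jp_j(v_{uj}+c\alpha\chi_{uj})^m\Big)^{1/m}\ge\sum_jp_j(v_{uj}+c\alpha\chi_{uj}).$$
Iterating, and then using Jensen's inequality once more, we get
$$c\alpha\sum_{|u|>k}p_u\chi_u\le\sum_{|u|=k}p_uv_u\le\Big(\sum_{|u|=k}|D_u|\Big)^{1/m}.$$
The sets in the last sum are disjoint and lie in $\operatorname{proj}_W(E(r_+^k))$. ∎

*Proof of Theorem 4.1.* (1) By Lemma 2.4(2), $\mathcal E_\alpha$ is covered by $O(r^{-m})$ balls of radius $r$. It thus meets $O(r^{-m})$ of the sets $E_u$, $u\in\Gamma(r)$, and each of these has $p_u\le r^t$. Hence $q(\alpha)\le m/t$, and Theorem 3.2(1) applies.

(2) and (3). For an $\alpha$-graph $A\subset E$, let $M_j=\sum_{|u|=j}p_u\chi_u$. This sequence is non-increasing. Fix $k\ge0$ and put $l=k+\lceil2P_k/(c\alpha)\rceil$. Lemma 4.2 gives $M_l\le1/2$.

Each set $f_u^{-1}(A\cap E_u)$ is again an $\alpha$-graph in $E$, so $M_{jl}\le2^{-j}$. For $q\le1$, it follows that
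$$\sum_{|u|=jl}p_u^q\chi_u\le2^{-j}p^{-(1-q)jl}.$$
Thus $\pi^{-1}A$ has dimension at most $1-1/(l\log_2(1/p))$ in the metric of §3. The Hausdorff dimension of $A$ is at most $m$ times this number, and the choice $k=0$ proves the dimension bound.

Apply the same estimate to the $\alpha/2$-graphs that cover $\mathcal E_\alpha$. Theorem 3.2(1) then gives
$$s(\mu,\alpha)\le\Big(k+1+\frac{4P_k}{c\alpha}\Big)\log_2(1/p).\tag{4.1}$$
Taking $k=0$ completes the proof of (2).

In (3), the measure of the projection of $\overline{E(r_+^k)}$ onto $W$ is upper semicontinuous in $W$ and decreases to zero as $k\to\infty$. By Dini's theorem, $P_k\to0$. The claim follows from (4.1). ∎

The order $1/\alpha$ is attained in the example proposed in [6].

**Proposition 4.3.** *Let $n=2$ and $m=1$, and let $\mu$ be the natural measure on the four corner Cantor set. There is $K$ such that*
$$\frac1{256\,\alpha}\le s(\mu,\alpha)\le\frac K\alpha\qquad\text{for all }0<\alpha<\frac1{256}.$$

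*Proof.* The upper bound is Theorem 4.1(2). For the lower bound, use the maps $x\mapsto x/4+\frac34(a,b)$ with $a,b\in\{0,1\}$; the scaling of $E$ is immaterial. Label each map by the digit $d=a+2b$. If $x\in E$ has digits $d_1,d_2,\dots$, then
$$\ell(x):=\frac{x_1+2x_2}3=\sum_jd_j4^{-j}.$$
The line $V=\ker\ell$ is the well-known tiling direction; see [2] and [11, Example 1.3]. Note that $\operatorname{dist}(v,V)\ge|\ell(v)|$.

Let $l\ge1$, and suppose that $x$ has no $l+1$ consecutive equal digits. Let $y\in E\setminus\{x\}$ share exactly $k$ initial digits with $x$, so that $|y-x|\le\sqrt2\,4^{-k}$. The number $\ell(x)$ lies at distance at least $4^{-k-l-2}$ from the endpoints of its $4$-adic interval of generation $k+1$. The interior of this interval does not contain $\ell(y)$. Hence
$$\operatorname{dist}(y-x,V)\ge4^{-l-3}|y-x|,$$
and $x\in\mathcal E_\beta$ with $\beta=4^{-l-3}$.

The map $(d_j)\mapsto(d_j-d_{j-1}\bmod4)$, where $d_0=0$, is an isometry of $\Sigma$ onto itself. The image of the sequences just considered contains all infinite concatenations of the words $0^je$ with $0\le j<l$ and $e\in\{1,2,3\}$. By Moran's formula, these concatenations form a set whose dimension $q\le1$ satisfies
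$$1=3\sum_{j=1}^l4^{-jq}\ge4^{1-q}(1-4^{-l}).$$
Therefore $1-q(\beta)\le1-q\le4^{-l}$. Theorem 3.2(2) now gives $s(\mu,\alpha)\ge4^l$ whenever $\alpha<4^{-l-3}$. For the largest such $l$, we have $4^l\ge1/(256\alpha)$. ∎

**Remark 4.4.** (1) Davey, Ghinassi, and Wilson [3] constructed Lipschitz graphs that meet one-dimensional self-similar sets in dimension close to one. The proof above and Theorem 4.1(2) give the sharp order for the four corner Cantor set: the supremum of the dimensions of its intersections with $L$-Lipschitz graphs is $1-\Theta(1/L)$ as $L\to\infty$.

(2) Under the open set condition, the lower bound in Theorem 3.1 rests on the exact renewal property (3.1). We do not know whether a formula of this kind holds for arbitrary overlaps.
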